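\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Weight zero in arbitrary irreducible representations]{Weight zero in arbitrary irreducible representations of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible modules of a simple algebraic group in characteristic $p>0$ have weight zero. There is no restriction on the group, on $p$, or on the number of tensor factors; the case of two factors is due to Baranov and Zalesski. The criterion is a recursion with one step for each $p$-adic digit of the highest weight. More generally, we prove that a greedy rule decides the occurrence of any prescribed weight, and that every irreducible module has a least dominant weight.
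\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, the weights of an irreducible representation of a simple algebraic group are the conjugates of the dominant weights lying below the highest weight. Premet \cite{Pr} proved that this remains true in characteristic $p>0$ for $p$-restricted highest weights, apart from some cases with $p\le 3$ which were studied by Zalesski \cite{Z09}. For other highest weights, Steinberg's tensor product theorem presents the set of weights as a sum of several dilated sets of this kind. Such a sum usually has gaps, and to test a given weight one has, a priori, to search through all ways of writing it as a sum. Baranov and Zalesski \cite{BZ} raised the following question.

\medskip
\noindent
{\bf Problem.} Which irreducible representations of a simple algebraic group in characteristic $p>0$ have weight $0$?
\medskip

These are also the representations in which every group element has eigenvalue $1$, and the question appears in both forms in the survey \cite[Problem 9 and \S 5.1]{Z25}. It is answered in \cite[Theorems 1.1 and 1.2]{BZ} for products of two tensor-indecomposable factors, while the case of three factors is left open there. In this paper we answer it in general, and we do the same with an arbitrary weight in place of $0$.

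We need some notation. Let $G$ be a simple, simply connected algebraic group of rank $n$ over an algebraically closed field of characteristic $p>0$, with simple roots $\al_1,\dots,\al_n$ and fundamental weights $\om_1,\dots,\om_n$. Put $e(G)=1$ for types $A,D,E$, $e(G)=2$ for types $B,C,F$ and $e(G)=3$ for $G_2$. Let $V_\lam$ be the irreducible module with highest weight $\lam$, and $V_{\lam^*}$ its dual. The {\em digits} of $\lam$ are the $p$-restricted weights $\lam_k$ in the expansion
$$\lam=\lam_0+p\lam_1+\dots+p^s\lam_s .$$
We write $\mu\preceq\nu$ if $\nu-\mu$ is a sum, possibly empty, of simple roots. For any weight $\mu$ there is a least dominant weight $\nu$ with $\nu\succeq\mu$, which we denote by $\up{\mu}$. To find it, one starts from $\mu$ and keeps adding a simple root $\al_i$ for which the current coefficient of $\om_i$ is negative (Lemma \ref{hull}). Our first result covers the regular case $p>e(G)$.

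\begin{theo}\label{main}
Let $p>e(G)$, and let $\lam$ be a dominant weight with digits $\lam_0,\dots,\lam_s$. Define
$$\nu_{s+1}=0,\qquad \nu_k=\up{\,p\nu_{k+1}-\lam_k^*\,}\qquad(k=s,s-1,\dots,0).$$
Then $\nu_0$ is a weight of $V_\lam$, and $\nu_0\preceq\mu$ for every dominant weight $\mu$ of $V_\lam$. In particular, $V_\lam$ has weight $0$ if and only if $\nu_0=0$, that is, $\lam_0^*\succeq p\nu_1$.
\end{theo}

Let $\bar\mu$ denote the zero or minuscule weight congruent to $\mu$ modulo the root lattice. If $\lam=\lam_0+p^s\lam_s$ with $s\ge1$, the condition $\nu_0=0$ reads $\lam_0^*\succeq p^s\bar\lam_s$, which is the criterion of \cite[Theorem 1.1]{BZ}. For three factors it amounts to a congruence and at most three inequalities (Corollary \ref{three}). The remaining characteristics are as follows.

\begin{theo}\label{exc}
Let $p\le e(G)$, and let $\lam=\sum a_i\om_i$ be a dominant weight with digits $\lam_0,\dots,\lam_s$.
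\begin{itemize}
\item[$(1)$] Let $G=C_n$ and $p=2$, with $\om_i=\ep_1+\dots+\ep_i$ as usual. Write $\lam_k=\lam_k'+b_k\om_n$, where $\lam'_k$ does not involve $\om_n$. Put $\nu_{s+1}=0$ and, if $\nu_{k+1}=\sum c_i\ep_i$, put
$$\nu_k=\Big\lceil\, \sum_{i=1}^n|2c_i-b_k|\,\ep_i-\lam_k'\Big\rceil .$$
Then $V_\lam$ has weight $0$ if and only if $\nu_0=0$.
\smallskip
\item[$(2)$] Let $G=B_n$ and $p=2$. Then $V_\lam$ has weight $0$ if and only if the weight $\sum_{i<n}2a_i\om_i+a_n\om_n$ of $C_n$ satisfies the condition in $(1)$.
\smallskip
\item[$(3)$] Let $G=G_2$ and $p=2$. Denote the digits $0,\om_1,\om_2,\om_1+\om_2$ by the letters $\mathsf o,\mathsf a,\mathsf b,\mathsf c$. Then $V_\lam$ has weight $0$ if and only if the word $\lam_s\cdots\lam_1\lam_0$ is a concatenation of letters $\mathsf o,\mathsf b,\mathsf c$ and words $\mathsf a\,u\,\mathsf c$, where each $u$ is a concatenation, possibly empty, of letters $\mathsf a,\mathsf b$ and words $\mathsf{oc}\mathsf b^m\mathsf c$ with $m\ge0$.
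\smallskip
\item[$(4)$] If $G=F_4$ and $p=2$, or $G=G_2$ and $p=3$, then $V_\lam$ has weight $0$.
\end{itemize}
\end{theo}

Part (4) and the reduction of $B_n$ to $C_n$ are already in \cite{BZ}; they are included to make the answer complete.

Both theorems come from a result on arbitrary weights. By Steinberg's theorems,
\begin{equation}\label{dec}
V_\lam=M_0\otimes M_1\otimes\dots\otimes M_r,
\end{equation}
where the factors are numbered as follows. If $p\ne e(G)$ then $r=s$ and $M_k=V_{p^k\lam_k}$. If $p=e(G)$, write $\lam_k=\lam_k'+\lam_k''$, where $\lam_k'$ involves only the $\om_i$ with $\al_i$ short and $\lam''_k$ only those with $\al_i$ long. Then $r=2s+1$, $M_{2k}=V_{p^k\lam_k'}$ and $M_{2k+1}=V_{p^k\lam_k''}$. Let $E$ be the Euclidean space spanned by the roots.

\begin{theo}\label{greedy}
Let $G$, $p$ and $\lam$ be arbitrary, and let $x\in E$. Put $x_{r+1}=x$. For $k=r,\dots,0$ choose any weight $\si_k$ of $M_k$ nearest to $x_{k+1}$, and put $x_k=x_{k+1}-\si_k$.

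$(1)$ The sum $\si_0+\dots+\si_r$ is a weight of $V_\lam$ nearest to $x$. In particular, $x$ is a weight of $V_\lam$ if and only if $x_0=0$.

$(2)$ The module $V_\lam$ has a least dominant weight with respect to $\preceq$, and every shortest weight of $V_\lam$ is conjugate to it.
\end{theo}

Thus no choice ever has to be revised, and ties may be broken arbitrarily. Lemma \ref{find} shows how to find the $\si_k$. Part (2) was proved for tensor-indecomposable modules in \cite[Proposition 2.8]{BZ}.

One might hope to replace the recursion in Theorem \ref{main} by imposing the inequality of \cite{BZ} at every place where the expansion of $\lam$ can be cut in two. We determine exactly when this is possible. Put $\lam_{<k}=\sum_{i<k}p^i\lam_i$, and let $\varpi_k$ be the zero or minuscule weight congruent to $\sum_{i\ge k}p^{i-k}\lam_i$. A weight is {\em radical} if it lies in the root lattice.

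\begin{propo}\label{cuts}
Let $p>e(G)$. If $V_\lam$ has weight $0$ then
\begin{equation}\label{N}
\lam\text{ is radical and }\ (\lam_{<k}^*,\varpi_k)\ge p^k(\varpi_k,\varpi_k)\ \text{ for }k=1,\dots,s.
\end{equation}
The converse holds for $G\in\{A_1,A_2,G_2,F_4,E_8\}$. For every other $G$ it fails, for every $p>e(G)$.
\end{propo}

In fact no system of linear inequalities gives the answer in general, even when the digits are fixed modulo the root lattice (Remark \ref{convex}).

\medskip
{\it Notation.} We number the simple roots as in \cite{Bo}. We write $R$ for the root system, $W$ for the Weyl group, $\Omega$ for the weight lattice, $\Omega^+$ for the set of dominant weights, $Q$ for the root lattice and $Q^+$ for the set of $\ga\succeq0$. For $x\in E$ and $\al\in R$ put $|x|^2=(x,x)$ and $\ang{x,\al}=2(x,\al)/(\al,\al)$. The point $x$ is dominant if $(x,\al_i)\ge0$ for all $i$, and $x^+$ is the dominant point of $Wx$. The height $\hgt x$ is the sum of the coefficients of $x$ in the basis of simple roots. We put $\rho=\sum\om_i$, and $\theta$ is the dominant short root (all roots are short if $e(G)=1$). The set of weights of a module $V$ is $\Omega(V)$. For $\lam\in\Omega^+$ we set
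$$\Pi(\lam)=\Pi_R(\lam)=\{\mu\in\Omega\mid\mu^+\preceq\lam\}.$$

\section{Preliminaries}

The following properties of root systems are standard; see \cite[Ch.~VI, \S1 and Ch.~VIII, \S7]{Bo} and \cite{Ste}.

\begin{lemma}\label{std}
Let $\lam\in\Omega^+$.
\begin{itemize}
\item[$(1)$] The set $\Pi(\lam)$ is the intersection of $\lam+Q$ with the convex hull of $W\lam$. Every $\tau\in\Pi(\lam)$ satisfies $-\lam^*\preceq\tau\preceq\lam$.
\item[$(2)$] If $\tau\in\Pi(\lam)$, $\al\in R$ and $m$ is an integer with $0\le m\le\ang{\tau,\al}$, then $\tau-m\al\in\Pi(\lam)$.
\item[$(3)$] If $\mu\in\Omega^+$, $\mu\preceq\lam$ and $\mu\ne\lam$, then $|\mu|<|\lam|$.
\item[$(4)$] For $\mu\in\Omega$, the weight $\bar\mu$ is the least dominant weight in $\mu+Q$. It is $0$ or a fundamental weight.
\end{itemize}
\end{lemma}

From representation theory we use the next three theorems.

\begin{theo}\label{stein}\cite[Theorem 41 and its Corollary]{St}
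The decomposition \eqref{dec} holds, and $V_{p^k\mu}$ is the $k$th Frobenius twist of $V_\mu$. Hence $\Omega(V_\lam)=\Omega(M_0)+\dots+\Omega(M_r)$ and $\Omega(V_{p^k\mu})=p^k\Omega(V_\mu)$.
\end{theo}

\begin{theo}\label{prem}\cite[Theorem 1]{Pr}
If $p>e(G)$ and $\mu$ is $p$-restricted, then $\Omega(V_\mu)=\Pi(\mu)$.
\end{theo}

For $p=e(G)$ put
$$\tilde R=\{\al\mid\al\in R\text{ long}\}\cup\{p\al\mid\al\in R\text{ short}\}.$$
This is a root system in $E$, similar to the dual of $R$.

\begin{theo}\label{isog}\cite[Theorem 28]{St}, \cite[\S5.4]{Hu}
Let $p=e(G)$, and let $G'$ be the simply connected group whose root system is dual to $R$. There is an isogeny $\varphi:G\to G'$ such that the induced map $\varphi^*$ on weights takes the root system of $G'$ onto $\tilde R$. It takes the fundamental weight of $G'$ corresponding to $\al_i$ to $\om_i$ if $\al_i$ is long, and to $p\om_i$ if $\al_i$ is short. The irreducible $G'$-module with highest weight $\mu$ pulls back to $V_{\varphi^*\mu}$.
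\end{theo}

We also need the weights of the factors $M_k$ for small $p$. This is essentially known; for $C_n$ see \cite[Proposition 13]{Z09} or \cite[Lemma 2.7]{BZ}. We include an argument.

\begin{lemma}\label{small}
Let $\mu$ be $p$-restricted.
\begin{itemize}
\item[$(1)$] If $p=e(G)$ and $\mu$ involves only the $\om_i$ with $\al_i$ short, then $\Omega(V_\mu)=\Pi_R(\mu)$.
\item[$(2)$] If $p=e(G)$ and $\mu$ involves only the $\om_i$ with $\al_i$ long, then $\Omega(V_\mu)=\Pi_{\tilde R}(\mu)$.
\item[$(3)$] If $G=G_2$ and $p=2$, then $\Omega(V_\mu)=\Pi_R(\mu)$ for $\mu\ne\om_1$, while $\Omega(V_{\om_1})=\Pi_R(\om_1)\setminus\{0\}$ is the set of short roots.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $p=e(G)$, the short root subgroups generate a semisimple subgroup $H$ of maximal rank whose root system is the set $R_H$ of short roots \cite[Ch.~13]{MT}. Let $W_H$ be its Weyl group, and let $W'$ be generated by the reflections in the long simple roots. Then $W'$ fixes $\mu$. It permutes the positive short roots, and hence the simple roots of $R_H$.

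Let $\be$ be a simple root of $R_H$ of least height in its $W'$-orbit, and choose $i$ with $(\be,\al_i)>0$. By minimality $\al_i$ is short. So $\al_i$ is a simple root of $R_H$, which forces $\be=\al_i$. It follows that $\mu$ is $p$-restricted for $H$. Now $V_\mu$ has an $H$-composition factor with highest weight $\mu$. Applying Theorem \ref{prem} to the simple factors of $H$, which are simply laced, we get
$$\Pi_{R_H}(\mu)\subseteq\Omega(V_\mu)\subseteq\Pi_R(\mu).$$
Since $W_H$ is normal in $W$, we have $W=W_HW'$ and so $W_H\mu=W\mu$. Also $R_H$ spans $Q$. The two outer sets therefore coincide by Lemma \ref{std}(1).

(2) Apply (1) to $G'$ and use Theorem \ref{isog}.

(3) The modules $V_{\om_1},V_{\om_2},V_{\om_1+\om_2}$ have dimensions $6,14,64$ (see \cite{Lu}), and the corresponding Weyl modules have dimensions $7,14,64$.
\end{proof}

\section{Nearest points in weight lattices}\label{latt}

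This section concerns root systems only. Its aim is Proposition \ref{sum}, which is the geometric content of Theorem \ref{greedy}. We shall often use the identity
\begin{equation}\label{len}
|y-m\al|^2-|y|^2=m\,(m-\ang{y,\al})\,|\al|^2\qquad(y\in E,\ \al\in R,\ m\in\ZZ).
\end{equation}
We call $\ga,\de\in Q^+$ {\em disjoint} if no simple root occurs in both; in that case $(\ga,\de)\le0$.

The existence of $\up\mu$ follows from Stembridge's work \cite{Ste}. The map $\mu\mapsto\up\mu$ is an integral analogue of the Langlands retraction, for which see \cite{Dr}.

\begin{lemma}\label{hull}
Let $\mu\in\Omega$. Starting from $\tau=\mu$, replace $\tau$ by $\tau+\al_i$ as long as $\ang{\tau,\al_i}<0$ for some $i$. This process stops, and its result $\up\mu$ is the least dominant weight $\nu$ with $\nu\succeq\mu$. If $-\mu$ is dominant then $\up\mu=\bar\mu$.
\end{lemma}

\begin{proof}
Let $\nu\succeq\tau$ be dominant and $\ang{\tau,\al_i}<0$. Then $(\nu-\tau,\al_i)>0$, so $\al_i$ occurs in $\nu-\tau$ and $\nu\succeq\tau+\al_i$. Hence the process stays below every dominant $\nu\succeq\mu$. One such weight is $\mu^+$, so the process stops, and it can only stop at a dominant weight. If $\mu=-\lam^*$ with $\lam\in\Omega^+$, then $\bar\mu\in\Pi(\lam)$, so $\bar\mu\succeq\mu$ and $\up\mu=\bar\mu$ by Lemma \ref{std}(1),(4).
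\end{proof}

For $\nu=m\om_j$ the next lemma is \cite[Theorem 1.3(2)]{BZ}.

\begin{lemma}\label{supp}
Let $\om,\nu\in\Omega^+$. Then $\om\succeq\nu$ if and only if $\om-\nu$ is radical and $(\om,\om_i)\ge(\nu,\om_i)$ for every $\om_i$ that occurs in $\nu$.
\end{lemma}

\begin{proof}
The number $(\om-\nu,\om_i)$ is a positive multiple of the coefficient of $\al_i$ in $\om-\nu$, so the conditions are necessary. Assume them, and write $\om-\nu=\ga-\de$ with disjoint $\ga,\de\in Q^+$. If $\al_i$ occurs in $\de$ then $\om_i$ does not occur in $\nu$, so $(\om-\nu,\al_i)\ge0$. Hence $0\le(\ga-\de,\de)\le-|\de|^2$, and $\de=0$.
\end{proof}

\begin{lemma}\label{acute}
Every $\ga\in Q$ is a sum of roots $\be_1+\dots+\be_m$ with the following properties.
\begin{itemize}
\item[$(1)$] For all $i$ and $j$, the coefficient of $\al_i$ in $\be_j$ lies between $0$ and its coefficient in $\ga$.
\item[$(2)$] If $y\in E$ and $y_j=y-\be_1-\dots-\be_j$, then $|y_j|^2-|y_{j-1}|^2\ge|y-\be_j|^2-|y|^2$ for all $j$.
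\end{itemize}
\end{lemma}

\begin{proof}
Write $\ga=\ga'-\ga''$ with disjoint $\ga',\ga''\in Q^+$, and express each of $\ga',\ga''$ as a sum of as few positive roots as possible. Let the $\be_j$ be the summands of $\ga'$ and the negatives of the summands of $\ga''$. Then (1) holds. If two positive roots have negative inner product then their sum is a root. So minimality and disjointness give $(\be_i,\be_j)\ge0$ for all $i,j$. The left side of the inequality in (2) exceeds the right side by $2\sum_{i<j}(\be_i,\be_j)\ge0$.
\end{proof}

\begin{lemma}\label{cone}
Let $\lam\in\Omega^+$.
\begin{itemize}
\item[$(1)$] Let $x\in E$ be dominant and $\tau\preceq\lam$. Then $\up\tau\in\Pi(\lam)$ and $|x-\up\tau|\le|x-\tau|$. Hence a point of $\Pi(\lam)$ nearest to $x$ is also a point of $\lam-Q^+$ nearest to $x$.
\item[$(2)$] If $y\in\Omega$ and $\si$ is a point of $\Pi(\lam)$ nearest to $y$, then $(y-\si)^+=\up{y^+-\lam}$.
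\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\up\tau\preceq\lam$ by Lemma \ref{hull}. If $\ang{\tau,\al_i}<0$ then $\ang{x-\tau,\al_i}\ge1$. So by \eqref{len} no step of the process in Lemma \ref{hull} increases the distance to $x$.

(2) As $\Pi(\lam)$ is $W$-invariant, we may assume $y$ dominant. Put $\de=\up{y-\lam}$. From $(y-\si)^+\succeq y-\si\succeq y-\lam$ we get $(y-\si)^+\succeq\de$. On the other hand $y-\de\preceq\lam$, so $|y-\si|\le|\de|$ by (1). Now apply Lemma \ref{std}(3).
\end{proof}

To know that one remainder is shorter than another is not enough for an induction over the tensor factors, so we use a finer comparison. For $x,y\in E$ write $y\to_Rx$ if there is a sequence $y=y_0,y_1,\dots,y_m=x$, with $m\ge0$, such that every $y_j-y_{j-1}$ is an integer multiple of a root of $R$ and
$$|y_0|\ge|y_1|\ge\dots\ge|y_m|.$$
This relation is reflexive and transitive, and it is preserved by $W$ and by $-1$. It is modelled on the Bruhat order of the affine Weyl group, and condition (B) below plays the role of the lifting property.

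Let $R'$ be a root system in $E$ each of whose roots is an integer multiple of a root of $R$; we write $R\mid R'$. A finite non-empty set $S\subset E$ is called {\em admissible for $(R,R')$} if the following hold for all $x,y\in E$ and $\tau\in S$.
\begin{itemize}
\item[(A)] If $\si$ is a point of $S$ nearest to $x$, then $x-\tau\to_Rx-\si$.
\item[(B)] If $y\to_{R'}x$, then $y-\tau\to_Rx-\tau'$ for some $\tau'\in S$.
\end{itemize}
In this case $cS$ is admissible for $(cR,cR')$ for every $c>0$.

\begin{propo}\label{adm}
If $\lam\in\Omega^+$ and $R\mid R'$, then $\Pi_R(\lam)$ is admissible for $(R,R')$.
\end{propo}

\begin{proof}
(A) We may assume $x$ dominant. Write $\tau-\si=\be_1+\dots+\be_m$ as in Lemma \ref{acute}, and put $y=x-\si$. In the basis of simple roots, each coefficient of $\si+\be_j$ lies between the corresponding coefficients of $\si$ and $\tau$. Hence $\si+\be_j\preceq\lam$, and Lemma \ref{cone}(1) gives $|y-\be_j|\ge|y|$. By Lemma \ref{acute}(2) we have $|y_m|\ge\dots\ge|y_0|$. Since $y_m=x-\tau$ and $y_0=x-\si$, this proves (A).

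(B) By transitivity it suffices to treat a single non-trivial step. So let $x=y-m\al$ with $\al\in R$, $m$ a positive integer and $|x|\le|y|$. Then $m\le\ang{y,\al}$ by \eqref{len}. Put
\begin{equation}\label{lift}
j=\min\{m,\max\{0,\ang{\tau,\al}\}\},\qquad\tau'=\tau-j\al .
\end{equation}
Then $\tau'\in\Pi(\lam)$ by Lemma \ref{std}(2), and $x-\tau'=(y-\tau)-(m-j)\al$. If $j=m$ there is nothing to prove. If $j<m$ then $j\ge\ang{\tau,\al}$, so $0<m-j\le\ang{y-\tau,\al}$. Hence $|x-\tau'|\le|y-\tau|$ by \eqref{len}.
\end{proof}

\begin{propo}\label{sum}
Let $R=R_0\mid R_1\mid\dots\mid R_{r+1}$, let $S_k$ be admissible for $(R_k,R_{k+1})$ for $0\le k\le r$, and put $S=S_0+\dots+S_r$. Given $x=x_{r+1}\in E$, choose for $k=r,\dots,0$ a point $\si_k$ of $S_k$ nearest to $x_{k+1}$, and put $x_k=x_{k+1}-\si_k$. Let $\si=\si_0+\dots+\si_r$.
\begin{itemize}
\item[$(1)$] We have $x-\tau\to_Rx-\si$ for every $\tau\in S$. In particular, $\si$ is a point of $S$ nearest to $x$.
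\item[$(2)$] If $S$ is a $W$-invariant subset of $\Omega$, then $S$ has a least dominant element, and every shortest element of $S$ is conjugate to it.
\end{itemize}
\end{propo}

\begin{proof}
(1) Write $\tau=\tau_0+\dots+\tau_r$ with $\tau_k\in S_k$, and put $y_k=x-\sum_{i\ge k}\tau_i$. We show by downward induction that $y_k\to_{R_k}x_k$. This is trivial for $k=r+1$. If $y_{k+1}\to_{R_{k+1}}x_{k+1}$, then (B) and (A) give, for some $\tau'\in S_k$,
$$y_k=y_{k+1}-\tau_k\ \to_{R_k}\ x_{k+1}-\tau'\ \to_{R_k}\ x_{k+1}-\si_k=x_k.$$
The case $k=0$ is the assertion.

(2) Take $x=0$, and let $\tau\in S$ be dominant. By (1), $\tau\to_R\si$. By \eqref{len}, a non-trivial step of this relation takes a weight $y$ to $y-m\al$ with $0<m\le\ang{y,\al}$. By Lemma \ref{std}(2) such steps never leave $\Pi(\tau)$. Hence $\si^+\preceq\tau$, so $\si^+$ is the least dominant element of $S$. The last claim follows from Lemma \ref{std}(3).
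\end{proof}

It remains to say how a nearest point of $\Pi(\lam)$ is found. Conjugating by $W$, we may assume the given point dominant. The argument below is of a kind familiar from the minimization of submodular functions, cf.\ \cite{Mu}.

\begin{lemma}\label{find}
Let $\lam\in\Omega^+$, and let $x\in E$ be dominant. Start from $\si=\lam$. As long as there is a positive root $\be$ with $\ang{\si-x,\be}>1$, choose one of least height and replace $\si$ by $\si-\be$. After at most $\hgt\lam$ steps this process stops at a point of $\Pi(\lam)$ nearest to $x$.
\end{lemma}

\begin{proof}
Put $f(\tau)=|\tau-x|^2$. By \eqref{len}, the condition on $\be$ means that $f(\si-\be)<f(\si)$. Lemma \ref{acute}, with $y=\si-x$, has the following consequence.
\begin{itemize}
\item[$(*)$] If $\ga\in Q^+$ and $f(\si-\ga)<f(\si)$, then $f(\si-\be')<f(\si)$ for some positive root $\be'\preceq\ga$.
\end{itemize}

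Let $\tau$ be any point at which $f$ attains its minimum on $\lam-Q^+$. We claim that $\tau\preceq\si$ throughout the process. Suppose that $\de=\si-\tau\in Q^+$ and that $\be$ is the chosen root. Let $\ga$ be the coefficientwise minimum of $\be$ and $\de$ in the basis of simple roots. Then $\be-\ga$ and $\de-\ga$ are disjoint, so
$$f(\si-\ga)+f(\tau-(\be-\ga))-f(\si-\be)-f(\tau)=2(\be-\ga,\de-\ga)\le0.$$
As $f(\tau-(\be-\ga))\ge f(\tau)$, we get $f(\si-\ga)\le f(\si-\be)<f(\si)$. By $(*)$ and the minimality of $\be$ we have $\ga=\be$, that is, $\tau\preceq\si-\be$. This proves the claim, and shows that the process stops.

For the final $\si$, statement $(*)$ with $\ga=\si-\tau$ gives $f(\si)\le f(\tau)$. So $\si$ is the greatest point of $\lam-Q^+$ at which $f$ is minimal. By Lemma \ref{cone}(1), $\si=\up\si\in\Pi(\lam)$. Each step lowers the height by at least $1$, and $\hgt\si\ge0$ because $\si$ is dominant.
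\end{proof}

\section{Occurrence of weights in the regular case}

Throughout this section $p>e(G)$.

\begin{lemma}\label{reg}
Theorem {\rm\ref{greedy}} holds for $p>e(G)$.
\end{lemma}

\begin{proof}
By Theorems \ref{stein} and \ref{prem}, $\Omega(V_\lam)$ is the sum of the sets $\Omega(M_k)=p^k\Pi(\lam_k)$. By Proposition \ref{adm}, $\Omega(M_k)$ is admissible for $(p^kR,p^{k+1}R)$. So Proposition \ref{sum} applies.
\end{proof}

By Lemma \ref{find}, the whole test for a given weight takes at most $(s+1)(p-1)\hgt\rho$ subtractions of a root.

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Apply Theorem \ref{greedy} with $x=0$ to the module $V_{\lam^*}$; the digits of $\lam^*$ are the $\lam_k^*$. Put $z_k=p^{-k}x_k\in\Omega$. Then $z_{s+1}=0$, and $z_k$ is obtained from $pz_{k+1}$ by subtracting a nearest point of $\Pi(\lam_k^*)$. By Lemma \ref{cone}(2), $z_k^+=\up{pz_{k+1}^+-\lam_k^*}$, so $z_k^+=\nu_k$ for all $k$. By Theorem \ref{greedy}(1), $-z_0$ is a shortest weight of $V_{\lam^*}$. Thus $z_0$ is a shortest weight of $V_\lam$, and $\nu_0=z_0^+$ is the least dominant weight of $V_\lam$ by Theorem \ref{greedy}(2).
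\end{proof}

Since $-\lam_k^*\equiv\lam_k$ modulo $Q$ and $\nu_k\succeq p\nu_{k+1}-\lam_k^*$, induction gives
\begin{equation}\label{chain}
\bar\nu_k=\varpi_k,\qquad \nu_0\succeq p^k\nu_k-\lam_{<k}^*\qquad(0\le k\le s+1).
\end{equation}

\begin{remar}
If $V_\lam$ has weight $0$, then \eqref{chain} gives $p^k(\nu_k,\om_i)\le(\lam_{<k}^*,\om_i)\le(p^k-1)(\rho,\om_i)$ for all $i$ and $k$. So every $\nu_k$ lies in the finite set $\{\nu\in\Omega^+\mid(\nu,\om_i)<(\rho,\om_i)\text{ for all }i\}$, which depends neither on $p$ nor on $\lam$. The recursion can be stopped as soon as it leaves this set.
\end{remar}

For three factors the recursion can be solved. By the restriction of a weight $\sum a_i\om_i$ to a subdiagram of the Dynkin diagram we mean the weight of the corresponding subsystem with the same coefficients $a_i$ at its nodes.

\begin{corol}\label{three}
Let $\lam=\mu_0+p^a\mu_1+p^{a+b}\mu_2$, where $a,b\ge1$ and the $\mu_i$ are $p$-restricted. Put $\xi=p^b\bar\mu_2-\mu_1^*$ and $\nu=\up\xi$. Then one of the following holds:
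\begin{itemize}
\item[$(1)$] $\xi\preceq\bar\xi$ and $\nu=\bar\xi$;
\item[$(2)$] $\xi\not\preceq\bar\xi$, $\bar\mu_2=\om_j$ for some $j$, and $\nu$ is the unique weight in $\xi+\sum_{i\ne j}\ZZ\al_i$ whose restriction to each component of the Dynkin diagram with node $j$ removed is zero or minuscule.
\end{itemize}
At most three fundamental weights occur in $\nu$, and at most two unless $G$ is of type $A$. The module $V_\lam$ has weight $0$ if and only if $\lam$ is radical and $(\mu_0^*,\om_i)\ge p^a(\nu,\om_i)$ for each $\om_i$ that occurs in $\nu$.
\end{corol}

\begin{proof}
In Theorem \ref{main} we have $\nu_{a+b}=\bar\mu_2$, $\nu_a=\nu$ and $\nu_0=\up{p^a\nu-\mu_0^*}$. So the last assertion follows from Lemma \ref{supp}.

If $\xi\preceq\bar\xi$ then $\nu=\bar\xi$. Otherwise $\mu_1^*+\bar\xi\not\succeq p^b\bar\mu_2$. By Lemma \ref{supp}, $\bar\mu_2$ is then a minuscule weight $\om_j$, and the coefficient $d$ of $\al_j$ in $\xi-\bar\xi$ is positive. As $\om_j$ is minuscule, $\al_j$ has coefficient $1$ in $\theta$. Hence Lemma \ref{supp} gives $\mu_1^*+\bar\xi+d\theta\succeq p^b\om_j$. Therefore $\xi\preceq\nu\preceq\bar\xi+d\theta$, and these three weights have the same coefficient of $\al_j$.

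Thus the process of Lemma \ref{hull}, applied to $\xi$, never adds $\al_j$. On each component of the remaining diagram it is the same process for that component, applied to the restriction of $-\mu_1^*$. Now (2) follows from the last statement of Lemma \ref{hull}. There are at most two components, and only one outside type $A$.
\end{proof}

For example, let $G=A_n$ and $\mu_1^*=\sum b_i\om_i$, and put $\om_0=\om_{n+1}=0$. In case (2) we have $\nu=\om_u+m\om_j+\om_{n+1-v}$, where $u$ and $v$ are the least non-negative integers with
$$u\equiv-\sum_{i<j}ib_i\pmod j,\qquad v\equiv-\sum_{i>j}(n+1-i)b_i\pmod{n+1-j},$$
and $m$ is determined by $(\nu,\om_j)=(\xi,\om_j)$.

\begin{proof}[Proof of Proposition {\rm\ref{cuts}}]
By Lemma \ref{supp}, condition \eqref{N} is equivalent to
\begin{equation}\label{N2}
\lam_{<k}^*\succeq p^k\varpi_k\qquad(0\le k\le s).
\end{equation}
If $\nu_0=0$, this follows from \eqref{chain}, because $\nu_k\succeq\varpi_k$.

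For $G_2$, $F_4$ and $E_8$ we have $\Omega=Q$, so $\nu_k=0$ for all $k$. Let $G$ be $A_1$ or $A_2$, and assume \eqref{N2}. It suffices to show that $\nu_k=\varpi_k$ for all $k$. Suppose not, and take the largest $k$ with $\nu_k\ne\varpi_k$. Then $\lam_k^*+\varpi_k\not\succeq p\varpi_{k+1}$. By Lemma \ref{supp}, $\varpi_{k+1}=\om_j$ for some $j$, so that $k<s$, and the coefficient of $\al_j$ in $p\om_j-\lam_k^*-\varpi_k$ is a positive integer. Its coefficient in $p\om_j-\lam_k^*$ is therefore at least $1$. By \eqref{N2} for $k+1$ we have $\lam_{<k}^*\succeq p^k(p\om_j-\lam_k^*)$, so $\al_j$ has coefficient at least $p^k$ in $\lam_{<k}^*$. But this coefficient is at most that in $(p^k-1)\rho$, and $\rho$ equals $\al_1/2$ or $\al_1+\al_2$. This is a contradiction.

Now let $G$ be $A_n$ $(n\ge3)$, $B_n$ $(n\ge2)$, $C_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$ or $E_7$. Then $\theta=\sum_{i\in I}\om_i$, where $I$ is $\{1,n\}$, $\{1\}$, $\{2\}$, $\{2\}$, $\{2\}$, $\{1\}$, respectively. Let $j$ be $2,n,1,1,1,7$, respectively, so that $\om_j$ is minuscule and $j\notin I$. Put $\ga=\sum_{i\in I}\al_i$, and define $\lam=\lam_0+p\lam_1+p^2\lam_2$ by
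$$\lam_0^*=p\theta-\ga,\qquad\lam_1^*=p\om_j-\al_j,\qquad\lam_2=\om_j.$$
Every weight $p\om_i-\al_i$ is $p$-restricted, as $p>e(G)$. In type $A_n$ we have $\lam_0^*=(p-2)(\om_1+\om_n)+\om_2+\om_{n-1}$. So the $\lam_k$ are $p$-restricted unless $(G,p)=(A_3,2)$, a case which we exclude for the moment. The only dominant weights $\preceq\theta$ are $\theta$ and $0$, whence
$$\nu_2=\om_j,\qquad\nu_1=\up{\al_j}=\theta,\qquad\nu_0=\up\ga\ne0.$$
Thus $V_\lam$ does not have weight $0$. However, $\varpi_0=\varpi_1=0$ and $\lam_{<2}^*-p^2\varpi_2=p\theta-\ga-p\al_j\in Q^+$, so \eqref{N} holds.

Finally, let $(G,p)=(A_3,2)$ and $\lam^*=7\om_1+11\om_2+5\om_3$. The weights $\lam_3^*,\dots,\lam_0^*$ are $\om_2$, $\om_1+\om_3$, $\om_1+\om_2$, $\rho$. The weights $\nu_3,\dots,\nu_0$ are $\om_2$, $\om_1+\om_3$, $\om_2+\om_3$, $\om_1+\om_3$, so $V_\lam$ does not have weight $0$. Here $\varpi_3,\dots,\varpi_0$ are $\om_2,0,\om_1,0$, and \eqref{N} holds because $\lam_{<1}^*-2\om_1=\al_2+\al_3$ and $\lam_{<3}^*-8\om_2=4\al_1+\al_2+3\al_3$.
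\end{proof}

\begin{remar}\label{convex}
Let $G=C_n$ with $n\ge3$ and $p$ odd, and put $\ga=\frac{p-1}2(\om_1+\om_3)+\om_2\in Q$. For $t=0,1,2$ consider the weight with digits
$$\lam_0=t\ga,\qquad\lam_1=(p-2)\om_1+(2-t)\om_2,\qquad\lam_2=\om_1.$$
Then $\nu_1$ equals $0$, $\om_2$, $2\om_1$, respectively. With $(\om_i,\om_j)=\min\{i,j\}$ we have $(\ga,\om_1)=p$ and $(\ga,\om_2)<2p$. By Theorem \ref{main} and Lemma \ref{supp}, weight $0$ occurs for $t=0$ and $t=2$, but not for $t=1$. The digits depend affinely on $t$, and their classes modulo $Q$ do not depend on $t$. Hence, even for fixed classes, no system of linear inequalities in the digits characterizes the occurrence of weight $0$.
\end{remar}

\section{Exceptional cases}

We now turn to $p\le e(G)$. Either $p=e(G)$, or $G=G_2$ and $p=2$.

\begin{lemma}\label{spec}
Theorem {\rm\ref{greedy}} holds for $p=e(G)$.
\end{lemma}

\begin{proof}
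We have $R\mid\tilde R\mid pR$. Put $R_{2k}=p^kR$ and $R_{2k+1}=p^k\tilde R$. By Lemma \ref{small}, $\Omega(M_{2k})=p^k\Pi_R(\lam_k')$ and $\Omega(M_{2k+1})=p^k\Pi_{\tilde R}(\lam_k'')$. Proposition \ref{adm}, applied to $R$ and to $\tilde R$, shows that $\Omega(M_i)$ is admissible for $(R_i,R_{i+1})$ for every $i$. So Proposition \ref{sum} applies.
\end{proof}

\begin{theo}\label{cn}
Let $G=C_n$ and $p=2$. The weight $\nu_0$ defined in Theorem {\rm\ref{exc}(1)} is the least dominant weight of $V_\lam$.
\end{theo}

\begin{proof}
Here $W$ acts on $\Omega=\bigoplus\ZZ\ep_i$ by signed permutations. The weight $\om_n$ is minuscule for $\tilde R$, so the weights of $V_{b_k\om_n}$ are the vectors $b_k(\pm\ep_1\pm\dots\pm\ep_n)$.

Apply Theorem \ref{greedy} to $V_\lam$ with $x=0$, and put $z_k=2^{-k}x_{2k}$ and $z_k'=2^{-k}x_{2k+1}$. We have $z_{s+1}=0$. Assume that $z_{k+1}^+=\nu_{k+1}=\sum c_i\ep_i$. The weight $z_k'$ is obtained from $2z_{k+1}$ by subtracting a nearest weight of $V_{b_k\om_n}$. So its coordinates are, up to order and signs, the numbers $|2c_i-b_k|$. These form a non-increasing sequence, whence $(z_k')^+=\sum|2c_i-b_k|\ep_i$. Next, $z_k$ is obtained from $z_k'$ by subtracting a nearest point of $\Pi(\lam_k')$, so $z_k^+=\nu_k$ by Lemma \ref{cone}(2). By induction $z_0^+=\nu_0$. As $-1\in W$, the weight $\nu_0$ is conjugate to the shortest weight $-z_0$ of $V_\lam$, and Theorem \ref{greedy}(2) gives the result.
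\end{proof}

For $G_2$ in characteristic $2$, the set $\Omega(V_{\om_1})$ is not covered by Proposition \ref{adm} and has to be checked separately.

\begin{lemma}\label{hex}
Theorem {\rm\ref{greedy}} holds for $G=G_2$ and $p=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{small}(3) and the proof of Lemma \ref{reg}, it suffices to show that the set $U$ of short roots is admissible for $(R,2R)$.

The points of $U$ are the vertices of a regular hexagon centred at $0$, and adjacent vertices differ by a root. On $U$ the function $\tau\mapsto|x-\tau|^2$ equals a constant minus $2(x,\tau)$. Any vertex can be joined to any vertex maximizing $(x,\cdot)$ by a path of edges along which $(x,\cdot)$ does not decrease. This gives (A).

For (B), follow the proof of Proposition \ref{adm} for $\Pi(\om_1)=U\cup\{0\}$, with $\tau\in U$. The integer $m$ is now even, and we need only check that $\tau'\ne0$ in \eqref{lift}. If $\tau'=0$ then $\tau=\al$ and $j=1$. But $\tau=\al$ gives $j=\min\{m,2\}=2$.
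\end{proof}

\begin{lemma}\label{g2}
Theorem {\rm\ref{exc}(3)} holds.
\end{lemma}

\begin{proof}
Apply Theorem \ref{greedy} to $V_\lam$ with $x=0$, and put $\nu_k=(2^{-k}x_k)^+$. Then $\nu_{s+1}=0$, and $V_\lam$ has weight $0$ if and only if $\nu_0=0$. If $\lam_k=\om_1$ and $\nu_{k+1}=0$ then $\nu_k=\om_1$. In all other cases $\nu_k=\up{2\nu_{k+1}-\lam_k}$ by Lemma \ref{cone}(2). Indeed, if $\nu_{k+1}\ne0$ then by \eqref{len} the root $\om_1$ is strictly nearer to $2\nu_{k+1}$ than $0$ is, so the absence of $0$ from $\Omega(V_{\om_1})$ has no effect.

We have $\om_1=2\al_1+\al_2$, $\om_2=3\al_1+2\al_2$ and
$$0\prec\om_1\prec\om_2\prec2\om_1\prec\rho=5\al_1+3\al_2.$$
Every other dominant weight is $\succeq\rho$. This yields Table \ref{tab}.

\begin{table}[ht]
\centering
\caption{\label{tab} The weight $\nu_k$ for $G_2$ and $p=2$; a star means $\nu_k\succeq\rho$.}
\renewcommand{\arraystretch}{1.3}
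\begin{tabular}{c|c|c|c|c}
\hline
$\nu_{k+1}$ & $\lam_k=0$ $(\mathsf o)$ & $\lam_k=\om_1$ $(\mathsf a)$ & $\lam_k=\om_2$ $(\mathsf b)$ & $\lam_k=\rho$ $(\mathsf c)$\\ \hline\hline
$0$ & $0$ & $\om_1$ & $0$ & $0$\\ \hline
$\om_1$ & $2\om_1$ & $\om_1$ & $\om_1$ & $0$\\ \hline
$\om_2$ & $*$ & $*$ & $\om_2$ & $\om_1$\\ \hline
$2\om_1$ & $*$ & $*$ & $*$ & $\om_2$\\ \hline
\end{tabular}
\end{table}

If $\nu_{k+1}\succeq\rho$ then $\nu_k\succeq2\rho-\lam_k\succeq\rho$. So after a star the sequence never returns to $0$, and we consider only sequences without stars. The sequence stays at $0$ under $\mathsf o,\mathsf b,\mathsf c$ and moves to $\om_1$ under $\mathsf a$. It can come back to $0$ only from $\om_1$, by the letter $\mathsf c$. The words that lead from $\om_1$ to $\om_1$ without passing through $0$ or $\om_1$ are $\mathsf a$, $\mathsf b$ and $\mathsf{oc}\mathsf b^m\mathsf c$ with $m\ge0$. This is the stated description.
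\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{exc}} and {\rm\ref{greedy}}]
Theorem \ref{greedy} is the union of Lemmas \ref{reg}, \ref{spec} and \ref{hex}. Parts (1) and (3) of Theorem \ref{exc} follow from Theorem \ref{cn} and Lemma \ref{g2}. For (2), apply Theorem \ref{isog} to the isogeny $C_n\to B_n$. It pulls $V_\lam$ back to the irreducible $C_n$-module with highest weight $\sum_{i<n}2a_i\om_i+a_n\om_n$, and the map $\varphi^*$ on weights is injective. In (4), the weight lattice of each of $R$ and $\tilde R$ equals its root lattice. So every $M_k$ has weight $0$ by Lemma \ref{small}, and hence so does $V_\lam$.
\end{proof}

\end{document}
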